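# Coarsening or Convergence in Ginzburg-Landau Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider solutions of the real Ginzburg-Landau equation on the line whose energy per unit length is, at some time, below that of the state $u=0$. We prove that such a solution either annihilates kinks at arbitrarily late times or converges, uniformly and exponentially fast, to one stationary solution. Nothing is assumed about the number, spacing or shape of the kinks, and the energy threshold is optimal. This replaces the sufficient condition of J.-P. Eckmann and J. Rougemont for perpetual coarsening by a necessary and sufficient one.

## 1. Introduction

Carr and Pego [CP], and Fusco and Hale [FH], described the slow motion of finitely many kinks for the real Ginzburg-Landau equation
$$\partial_tu=\partial_x^2u+f(u),\qquad f(u)=u-u^3=V'(u),\qquad V(u)=\frac{u^2}2-\frac{u^4}4 .\tag{1.1}$$
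A kink is a transition between the stable values $\pm1$. Neighboring kinks attract each other and disappear in pairs. Eckmann and Rougemont [ER] took up the problem on the whole line, where this process, modeled in [BDG], need never end. Their main result ([ER], Theorem 4.4) is that certain initial data produce collapses at a sequence of times tending to infinity. These data are dilute and contain longer and longer intervals, each flanked by two still longer ones. Section 4 of [ER] notes that the stable manifolds of the periodic solutions obstruct a general statement. They are expected there to have measure zero, but are not controlled.

In this paper we show that, apart from convergence to a constant or to one kink, these manifolds are the only obstruction. If the energy density is below $1/4$ and the collapses stop, then the solution converges uniformly to a single stationary solution (Theorem 3.1). Thus every phase mismatch between two periodic patterns causes infinitely many collapses. So do, almost surely, dilute data with independent and continuously distributed spacings, however narrow the distribution. We also prove that the stable manifolds are negligible.

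Several related results have appeared since [ER]. Rougemont [R] followed a finite cluster of kinks through successive collapses, provided it is isolated by very long intervals. Chen [C] and Otto and Reznikoff [OR] refined the theory for finitely many kinks. Scheel [Sc] constructed fronts which invade a periodic pattern and annihilate its kinks. For arbitrary bounded data, Gallay and Slijepčević [GS1, GS2] proved that the set of equilibria is approached locally and on time average, and Slijepčević [Sl] studied zero densities for translation invariant measures. Pauthier and Poláčik [PP] proved quasiconvergence results for data having limits at $\pm\infty$. To our knowledge, no criterion was known for general arrays of infinitely many kinks at comparable distances.

The stationary solutions with values in $[-1,1]$ are (see [ER]):

- the constants $0$ and $\pm1$;
- the kinks $\pm\tanh((x-x_0)/\sqrt2)$;
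- for each $h\in(0,1/4)$, the translates of a periodic solution $\varphi_h$ with $\frac12(\varphi_h')^2+V(\varphi_h)=h$.

The following heuristic argument explains the result. Up to constants, the distances between dilute kinks obey $\dot\ell_j=\beta_{j+1}-2\beta_j+\beta_{j-1}$ with $\beta_j=e^{-\sqrt2\ell_j}$. This is a diffusion equation run backwards (compare [PM]). An orbit without collapses is then a solution of a diffusion equation which has existed since time $-\infty$, and one expects it to be constant.

We do not use this approximation, because its errors act for an infinite time. We use instead exact Lyapunov densities of the type introduced by Zelenyak [Z] and Matano [Ma], adapted to count the zeros of $u$. They are estimated by means of energy fluxes, as in [GS1], and by a level set argument modeled on De Giorgi's [DG].

Section 2 introduces these densities and states three propositions on solutions without collapses. The main theorem is deduced in Section 3 and applied in Section 4. The propositions are proved in Sections 5 to 8. We treat only the quartic potential, and we make no claim about the statistics of the interval lengths.

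## 2. Dynamics without collapses

### 2.1. Definitions

Throughout, $u$ solves Eq.(1.1) on $\mathbf R$ with a nonzero measurable initial datum satisfying $|u_0|\le1$. Then $|u|\le1$, and each derivative of $u$ is bounded for $t\ge t_0>0$. We write $p=\partial_xu$, $w=\partial_tu$, and
$$H=\tfrac12p^2+V(u),\qquad e=\tfrac12p^2+\tfrac14-V(u),\qquad Q(u)=\frac{1-u^2}{\sqrt2}.$$
We have $V=\frac14-\frac12Q^2$, and
$$p_x=w-f(u),\qquad H_x=pw,\qquad e_t=(pw)_x-w^2 .\tag{2.1}$$

**Definition 2.1.** *A collapse is a point $(x,t)$, $t>0$, at which $u=p=0$. The solution coarsens forever if it has collapses at arbitrarily large times.*

We recall a theorem of Angenent [A]. Let $z_t=z_{xx}+cz$ on $[a,b]\times[t_0,t_1]$, with $c$ bounded and $z\neq0$ for $x=a,b$. Then, for $t>t_0$, the number of zeros of $z(\cdot,t)$ is finite and nonincreasing, and it drops across every time at which there is a multiple zero. A collapse is therefore a point where two or more zeros of $u$ merge, as in [ER].

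**Definition 2.2.** *The energy density at time $t>0$ is*
$$\mathcal E(t)=\inf_{R>0}\ \sup_{x\in\mathbf R}\ \frac1R\int_x^{x+R}e(x',t)\,dx' .$$

The state $u=0$ has energy density $1/4$.

In the $(u,p)$-plane, the stationary solutions are orbits of the vector field $X=p\,\partial_u-f(u)\,\partial_p$. For $0<h<1/4$, let $A_h\in(0,1)$ solve $V(A_h)=h$, and set
$$p_h(u)=\sqrt{2(h-V(u))_+},\qquad a(h)=\int_{-A_h}^{A_h}p_h\,du,\qquad P(h)=a'(h)=\int_{-A_h}^{A_h}\frac{du}{p_h}.$$
Thus $P(h)$ is the distance between consecutive zeros of $\varphi_h$. On the region $\{|u|<1,\ 0<H<1/4\}$ we define an angle $\theta\in\mathbf R/2\mathbf Z$ by $X\theta=1/P(H)$ and $\theta=0$ on $\{u=0,\,p>0\}$. It is an integer exactly when $u=0$.

### 2.2. A family of Lyapunov densities

**Lemma 2.3.** *Let $K'=\rho$, and let $\vartheta=\alpha\,du+\kappa\,dp$ be a smooth form with $d\vartheta=\rho(H)\,dp\wedge du$ on an open subset of the plane. Wherever $(u,p)$ lies in this subset, the functions*
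$$G=K(H)-\alpha p-\kappa p_x,\qquad F=-\alpha w-\kappa w_x$$
*satisfy*
$$G_t=F_x+\rho(H)w^2,\qquad G=\eta-\kappa w,\quad\text{where }\ \eta=K(H)-\vartheta(X).\tag{2.2}$$

**Proof.** Since $\alpha_p-\kappa_u=\rho$, we have
$$(\alpha p+\kappa p_x)_t-(\alpha w+\kappa w_x)_x=\rho\,(pw_x-p_xw).$$
Also $K(H)_t=\rho\,(pw_x+fw)$. Subtract, and use $p_x+f=w$. ∎

We shall take $\rho$ supported on one side of a level $H=h$, with $K$ and $\vartheta$ vanishing on this level and extended by zero to the other side. When $G$ and $F$ are locally Lipschitz, Eq.(2.2) holds almost everywhere, with $\rho=0$ on $\{H=h\}$.

Since $dH\wedge d\theta=P(H)^{-1}dp\wedge du$, the basic example is
$$K=\int_h^H\rho(s)\,ds,\qquad B=\int_h^H\rho(s)P(s)\,ds,\qquad\vartheta=B\,d\theta.\tag{2.3}$$
For this choice,
$$G=K-B\theta_x,\qquad\kappa=B\theta_p,\qquad\eta=\int_h^H\rho(s)\Bigl(1-\frac{P(s)}{P(H)}\Bigr)ds .\tag{2.4}$$
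The function $P$ is increasing (Lemma 5.1), so $\eta\ge0$ if $\rho\ge0$. Thus $G$ is nonnegative up to a term in $w$, and yet it is produced by the flow. This is the exact counterpart of the backward diffusion. The angle is singular at $u=p=0$, which is why collapses must be excluded.

### 2.3. The three regimes

We consider the following hypothesis.

**(N)** *One has $\mathcal E(t)<1/4$ for some $t>0$, and $u$ does not coarsen forever.*

We set
$$m=\liminf_{t\to\infty}\ \inf_{x\in\mathbf R}H(x,t).$$
Then $0\le m\le1/4$, by Lemma 5.2 below.

**Proposition 2.4.** *Under* (N), *one has $m>0$.*

**Proposition 2.5.** *Under* (N), *if $0<m<1/4$, then $u$ converges uniformly and exponentially fast to a translate of $\varphi_m$.*

**Proposition 2.6.** *Under* (N), *if $m=1/4$, then $u$ converges uniformly and exponentially fast to $\pm1$ or to a kink.*

The proofs are in Sections 6, 7 and 8.

## 3. The alternative

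**Theorem 3.1.** *Suppose that $\mathcal E(t)<1/4$ for some $t>0$. Then exactly one of the following holds:*

1) *The solution coarsens forever.*
2) *There are a stationary solution $\varphi\neq0$ and constants $C,\gamma>0$ such that $\|u(\cdot,t)-\varphi\|_\infty\le Ce^{-\gamma t}$.*

*Conversely, every solution which converges uniformly to a nonzero stationary solution satisfies* (N).

**Proof.** If 1) fails, then 2) follows from Propositions 2.4 to 2.6.

Suppose now that $u\to\varphi\ne0$ uniformly. By parabolic regularity, $p\to\varphi'$ uniformly. Since $\inf(\varphi^2+\varphi'^2)>0$, there are no collapses at late times. Moreover, $\mathcal E(t)$ tends to the energy density of $\varphi$. This is $0$ for $\pm1$ and for a kink. For a periodic $\varphi$ it is less than $1/4$, as one sees by averaging the identity
$$\tfrac14-e=\tfrac14u^4+\tfrac12uw-\tfrac12(up)_x\tag{3.1}$$
over a period. ∎

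**Remark.** The strict inequality $\mathcal E<1/4$ cannot be weakened. The monotone traveling fronts between $1$ and $0$ have $\mathcal E(t)\equiv1/4$ and no zeros, and they do not converge uniformly.

Without the energy condition, only one more possibility appears.

**Corollary 3.2.** *Every solution satisfies* 1) *or* 2), *or else there are $x_n\in\mathbf R$ and $t_n\to\infty$ such that $u(x_n+\cdot,t_n)\to0$ locally uniformly.*

**Proof.** We may assume that $\mathcal E(t)\ge1/4$ for all $t$. For large $T$, choose an interval $I$ of length $T^2$ on which the mean of $e(\cdot,2T)$ is at least $\frac14-\frac1T$. By Eq.(2.1), the mean of $e(\cdot,t)$ over $I$ is at least $\frac14-\frac CT$ for all $t\in[T,2T]$, and at one of these times the mean of $w^2$ is at most $C/T$. By Eq.(3.1), the mean of $u^4$ is then at most $CT^{-1/2}$. Since $p$ is bounded, $u$ tends to zero uniformly on suitable subintervals whose lengths tend to infinity. ∎

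## 4. Initial data which coarsen forever

Call $u_0$ *dilute* if there are a set $Z$ with spacings at least $\Gamma$, and a function $s=\pm1$ constant between the points of $Z$, such that $|u_0-s|\le\sigma$ at distance at least $\sqrt\Gamma$ from $Z$. Here $\Gamma$ is a large and $\sigma$ a small absolute constant.

Dilute data satisfy $\mathcal E(1)<1/4$. Indeed, $e(x,1)$ is bounded by an absolute constant, and by continuous dependence on the data it is small when ${\rm dist}(x,Z)\ge2\sqrt\Gamma$. The multi-kink profiles $u_Z$ of [ER] with large minimal spacing are dilute, and so are their small uniform perturbations.

**Corollary 4.1.** *The solution coarsens forever in each of the following cases:*

1) *One has $\mathcal E(t)<1/4$ for some $t$, and a half-line contains arbitrarily long intervals on which $u_0\ge\frac12$, as well as arbitrarily long intervals on which $u_0\le-\frac12$.*
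2) *One has $u_0(x)-\varphi_\pm(x)\to0$ as $x\to\pm\infty$, where $\varphi_+\ne\varphi_-$ are nonconstant periodic stationary solutions.*

**Proof.** In case 1), comparison with spatially constant solutions shows that a uniform limit would have upper limit $1$ and lower limit $-1$ along the half-line. No stationary solution does this.

In case 2), $u(x,t)-\varphi_\pm(x)\to0$ as $x\to\pm\infty$ for every $t>0$, together with the derivative. Hence $\mathcal E(t)<1/4$. A uniform limit would be asymptotic to both $\varphi_+$ and $\varphi_-$, hence equal to both. In either case Theorem 3.1 applies. ∎

Case 1) covers the configurations of [ER], Theorem 4.4. It also covers almost every configuration for the measure introduced there, when the minimal spacing is large. The next statement requires no long intervals.

**Corollary 4.2.** *Let $u_0$ be random. Suppose that its law is invariant and weakly mixing under $x\mapsto x+1$, and invariant under $u_0\mapsto-u_0$. Suppose also that almost surely $\mathcal E(t)<1/4$ for some $t$. Then $u$ coarsens forever almost surely.*

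**Proof.** Otherwise, by ergodicity and Theorem 3.1, $u$ converges almost surely to a random $\varphi\neq0$ with a nonrandom value $h$ of $H$. If $h=1/4$, then $\varphi(+\infty)=\pm1$ is shift invariant and thus nonrandom, contrary to the symmetry. If $h<1/4$, write $\varphi=\varphi_h(\cdot-x_0)$. Then $\exp(i\pi x_0/P(h))$ is an eigenfunction of the shift. Its eigenvalue differs from $1$, because $P(h)>\pi$. This contradicts weak mixing. ∎

For example, take $u_0=\pm u_Z$ with a fair random sign, where $Z$ is a stationary renewal process whose spacings have any density on $[\Gamma,\infty)$ with finite mean.

Finally, the stable manifolds of the periodic solutions are negligible in the following sense.

**Proposition 4.3.** *Let $\mathcal W$ be the set of data whose solutions converge uniformly to a nonconstant periodic solution. If $u_0\le\tilde u_0$ both lie in $\mathcal W$, then $u_0=\tilde u_0$ almost everywhere.*

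**Proof.** The two limits are ordered, periodic and of mean zero, so they are the same function $\varphi$. If the data differ, then $z=\tilde u-u>0$ solves $z_t=z_{xx}+cz$, with $c\to f'(\varphi)$ uniformly. The function $\varphi'$ solves the linearized equation and vanishes at the extrema of $\varphi$. Therefore $-\partial_x^2-f'(\varphi)$ has a negative lowest Dirichlet eigenvalue on an interval containing two extrema in its interior. The integral of $z$ against the positive eigenfunction then grows exponentially, which is impossible. ∎

In particular, $\mathcal W$ meets each line $\{u_0+s\psi\}$, with $\psi\ge0$ and $\psi\neq0$, at most once. It is null for every law under which such a coordinate $s$ is conditionally without atoms.

## 5. Auxiliary bounds

From now on we assume (N). We shift time so that $t=-1$ is later than all collapses, and later than a time at which $\mathcal E<1/4$. Further forward shifts will be made freely. The positive constants $c,C,\gamma$ may depend on the solution and change from line to line. Unless stated otherwise, they do not depend on the level $h$.

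**Lemma 5.1.** *The function $P$ is smooth on $[0,1/4)$, with $P(0)=\pi$ and $P'(h)\ge c/(\frac14-h)$. Moreover, $|\theta_p|\le CH^{-1/2}$ for $0<H\le1/8$.*

**Proof.** Put $\nu=1-A_h^2=\sqrt{1-4h}$. The substitution $u=A_h\sin s$ gives
$$P=2\int_0^{\pi/2}\bigl(\nu+\tfrac12(1-\nu)\cos^2s\bigr)^{-1/2}ds .$$
The integrand decreases with $\nu$. The range $\cos s\le\sqrt\nu$ contributes at least $c/\nu$ to $-dP/d\nu$, and $d\nu/dh=-2/\nu$. This proves the claims on $P$.

In the variables $(u,p)/\lambda$, the Hamiltonian $H/\lambda^2$ depends smoothly on $\lambda$ down to $\lambda=0$. So does the angle, near the level $1$. Taking $\lambda=\sqrt H$ gives the bound on $\theta_p$. ∎

The next lemma is a parabolic form of Modica's gradient bound [Mo].

**Lemma 5.2.** *For $t\ge0$, one has $|p|\le Q(u)+Ce^{-t}$, and hence $H\le\frac14+Ce^{-t}$.*

**Proof.** A computation shows that $z=\pm p-Q(u)$ solves $z_t=z_{xx}-(1+u^2)z-\sqrt2z^2$. Apply the maximum principle. ∎

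**Lemma 5.3.** *There are $\delta\in(0,1/4)$ and $C$ such that, for $t\ge-1$, every interval of length $W(t)=C(2+t)^{1/2}$ contains a point where $H(\cdot,t)\ge\delta$.*

**Proof.** Let $\chi(x)=\chi_0((x-x_0)/R)$, with $\chi_0\in C_c^\infty(-1,1)$ and $\int\chi_0^2=1$. By Eq.(2.1),
$$\frac d{dt}\int\chi^2e\le\int\chi_x^2p^2\le\frac CR .$$
At the time when $\mathcal E<1/4$, we have $R^{-1}\int\chi^2e\le\frac14-2\delta$ for some $\delta>0$, all large $R$ and all $x_0$. With $R=C(2+t)^{1/2}$ and $C$ large, this average is at most $\frac14-\delta$ at time $t$. At a point where $e\le\frac14-\delta$, we have $H=p^2+\frac14-e\ge\delta$. ∎

**Lemma 5.4.** *For every $T$, the infimum of $H$ on $\mathbf R\times[0,T]$ is positive. For $t\ge0$, an interval of length $W(t)$ contains at most $C(2+t)^{3/2}$ zeros of $u(\cdot,t)$.*

**Proof.** The first claim follows from the persistence of multiple zeros (compare [DM]). If it fails, spatial translates of $u$ converge to a solution $\tilde u$ with a multiple zero at a point $(0,t_*)$. By Lemma 5.3 there are $a<0<b$ at which $\tilde u(\cdot,t_*)\ne0$. By Angenent's theorem there are times $t_-<t_*<t_+$, close to $t_*$, at which all zeros of $\tilde u$ in $[a,b]$ are simple, with fewer at $t_+$ than at $t_-$. The same then holds for the approximating translates. But these have no collapse, so their number of zeros in $[a,b]$ is constant.

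For the second claim, let $\psi$ be a continuous determination of $\arg(p+iu)$ on $\mathbf R\times[0,\infty)$. It is a multiple of $\pi$ exactly at the zeros of $u$, and $\psi_x=1$ there. So $\psi$ decreases by at most $\pi$ along any segment traversed to the right.

Starting from $(x,t)$, move right by at most $W(t)$ to a point where $H\ge\delta$. Then go back in time by a fixed amount, so small that $H\ge\delta/2$ on the way. On this segment $|\psi_t|\le C$. Repeating the procedure, we reach time $0$ and obtain
$$\psi(x,t)\le\psi(x^+,0)+C(2+t),\qquad0\le x^+-x\le C(2+t)W(t).$$
Moving left gives the analogous lower bound. By the first claim, $\psi_x(\cdot,0)$ is bounded. Hence $\psi(\cdot,t)$ increases by at most $C(2+t)^{3/2}$ over an interval of length $W(t)$. ∎

**Lemma 5.5.** *Let $S$ be locally Lipschitz on $[t_0,\infty)$, let $D,Y\ge0$, and suppose that almost everywhere*
$$S\ge c_1Y-C_1D,\qquad S'\ge\tfrac12D-\varepsilon_1Y,\qquad\text{where }\ 0\le\varepsilon_1\le c_1/(4C_1).$$
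*If $S$ is positive at some time, it remains positive. Otherwise,*
$$\int_t^\infty Y\le\frac{4C_1}{c_1}\,|S(t_0)|\,e^{-(t-t_0)/(4C_1)} .$$

**Proof.** The two inequalities give $S'\ge\frac14D-(\varepsilon_1/c_1)S$, which proves the first claim. If $S\le0$ throughout, then $c_1Y\le C_1D$, $|S|\le C_1D$ and $S'\ge\frac14D$. Integration gives the second claim. ∎

## 6. Proof of Proposition 2.4

Let $0<h\le\delta/4$, to be fixed below. We use Eq.(2.3) with $\rho=1/H$ on $\{H<h\}$. On this set put
$$y=\log(h/H),\qquad q=w/\sqrt H,$$
and put $y=q=0$ elsewhere. Then $K=-y$ and $\rho w^2=q^2$. By Eqs.(2.1) and (2.4) and Lemma 5.1,
$$|y_x|+|B_x|\le C|q|,\qquad|\kappa w|\le Cy|q|,\qquad0\le\eta\le Chy^2 .$$
For the last bound we used $P(s)-P(H)\le Csy$ for $H\le s\le h$, and $h-H\le hy$.

We call a component $I$ of $\{x:H(x,t)<h\}$ a *dip*. Its length is at most $W=W(t)$, and $y$ vanishes at its ends. Poincaré's inequality gives
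$$\int_I|G|\le C(hW^2+W)\int_Iq^2 .\tag{6.1}$$
We need a second bound. If $a$ is an endpoint of $I$, then
$$\int_IG=-\int_Iy+\int_IB_x\,(\theta-\theta(a)).$$
The oscillation of $\theta$ on $I$ exceeds the number of zeros of $u$ by at most $2$. By Lemma 5.4,
$$\Bigl|\int_IG\Bigr|\le C(2+t)^{3/2}\int_I|q| .\tag{6.2}$$

**A weight which is constant on dips.** Let $T$ be large. We shall show that $H(0,T)>h/4$. All constants are unchanged by spatial translations, so this will prove the proposition.

Consider times $0\le t\le T^2+1$. Let $L=2W(T^2+1)\le CT$ and $\zeta=(H-h)_+$. For $nL\le x\le(n+1)L$, $n\in\mathbf Z$, define
$$\xi(x,t)=n+\frac{\int_{nL}^x\zeta(x',t)\,dx'}{\int_{nL}^{(n+1)L}\zeta(x',t)\,dx'},\qquad\chi=\exp(-T^{-4}|\xi|).$$
The denominator is at least $c$, by Lemma 5.3 and the Lipschitz continuity of $H$. Hence $|\xi_t|\le CL$, and
$$|\chi_t|\le CT^{-3}\chi,\qquad\int\chi\,dx\le CT^5 .$$
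At each time, $\chi$ is constant on each dip.

Set $S=\int\chi G$ and $D=\int\chi q^2$. By Lemma 5.4, $G$ and $F$ are bounded and Lipschitz on our time interval. Since $F$ vanishes outside the dips, $\chi_xF=0$ almost everywhere. Thus Eqs.(2.2) and (6.1) give
$$S'=D+\int\chi_tG\ge(1-CT^{-1})D\ge\tfrac12D .\tag{6.3}$$

**Two differential inequalities.** By Eq.(6.2) and the Schwarz inequality, $S^2\le CT^{11}D$. Hence $S'\ge cT^{-11}S^2$. If $S(t)>0$, we integrate this forward over one unit of time, and if $S(t)<0$, backward. In both cases,
$$|S(t)|\le CT^{11}\qquad(1\le t\le T^2).\tag{6.4}$$

Next, Eq.(6.1) gives $|S|\le C_*h\,t\,D$ for $t\ge\sqrt T$, once $T$ is large in terms of $h$. Here $C_*$ does not depend on $h$. We fix $h$ so that $C_*h\le1/48$. Then
$$S'\ge\frac{24}t|S|\qquad(\sqrt T\le t\le T^2).$$
If $S(T-1)<0$, we integrate this from $\sqrt T$ to $T-1$. If $S(T+1)>0$, we integrate it from $T+1$ to $T^2$. With Eq.(6.4), this yields $S(T-1)\ge-C/T$ and $S(T+1)\le C/T$. By Eq.(6.3),
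$$\int_{T-1}^{T+1}D\,dt\le C/T .\tag{6.5}$$

Suppose that $H(0,T)\le h/4$. Then $H(0,t)\le h/2$ on a time interval around $T$ of length $c(h)>0$. At these times, $y$ rises from $0$ to at least $\log2$ within the dip containing the origin. On this dip $\chi=1$, so $D\ge c/W(t)\ge cT^{-1/2}$. This contradicts Eq.(6.5) for large $T$. ∎

## 7. Proof of Proposition 2.5

Fix $h^*\in(m,1/4)$. For a level $h\in[m/2,h^*]$, we let $y$ be either $(h-H)_+$ or $(H-h)_+$, and we take $\rho=\mathbf 1_{\{y>0\}}$ and $K=\int_h^H\rho$. The angle $\theta$ is not defined for $H\ge1/4$, so we first modify the form (2.3).

**Lemma 7.1.** *There is an $\varepsilon_0>0$ with the following property. For each such $y$ there is a Lipschitz form $\vartheta$ on*
$$\mathcal K=\{|u|\le1,\ m/2\le H\le\tfrac14+2\varepsilon_0\}$$
*which vanishes where $y=0$. Where $y>0$ it is smooth, satisfies $d\vartheta=dp\wedge du$, and*
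$$cy^2\le\eta\le Cy^2,\qquad|\alpha|+|\kappa|+|X\kappa|\le Cy,\qquad|\kappa_p|\le C .\tag{7.1}$$

**Proof.** On any region where $H$ stays away from $0$ and $1/4$, the form $\vartheta_1=B\,d\theta$ has these properties, by Eq.(2.4), Lemma 5.1 and $XB=0$. This settles the case $y=(h-H)_+$.

Let $y=(H-h)_+$ and $\delta_1=\frac12(\frac14-h^*)$. The function $Q-\delta_1/Q$ is negative near $\pm1$, and its integral over $(-1,1)$ is $-\infty$. Multiplying it by a suitable cutoff, we obtain $b_0\in C_c^\infty(-1,1)$ with $b_0\ge Q-\delta_1/Q$ and $\int b_0\le0$. Adding a nonnegative multiple of a fixed nonnegative test function, we obtain $b$ with
$$b\ge Q-\delta_1/Q,\qquad\int b=a(h).$$
Put $\vartheta_2=(p-{\rm sgn}(p)\,b(u))\,du$. For small $\varepsilon_0$, this form is smooth on $\{|H-\frac14|\le2\varepsilon_0\}$, because $p\ne0$ there when $u\in{\rm supp}\,b$. It satisfies $d\vartheta_2=dp\wedge du$, and the corresponding $\eta$ is
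$$\eta_2=H-h-|p|\,(|p|-b).$$
On $\{H=1/4\}$ we have $|p|=Q$, so $\eta_2\ge\delta_1$. Decreasing $\varepsilon_0$, we get $\frac14-2\varepsilon_0>h^*$ and $\eta_2\ge\delta_1/2$ for $|H-\frac14|\le2\varepsilon_0$, $|u|\le1$.

Both forms have integral $2a(s)-2a(h)$ over the orbit $H=s$, for $\frac14-2\varepsilon_0\le s\le\frac14-\varepsilon_0$. On this annulus, therefore, $\vartheta_2-\vartheta_1=d\Psi$ for a smooth $\Psi$. We join them by $\vartheta_1+d(\zeta(H)\Psi)$, where the cutoff $\zeta$ rises from $0$ to $1$ inside the annulus. Since $XH=0$, the resulting $\eta$ is a convex combination of two positive functions. Everything depends affinely on $a(h)$, so the bounds are uniform in $h$. ∎

By Lemma 5.2 and a shift of time, we may assume that $(u,p)\in\mathcal K$ for $t\ge0$. For $x_0\in\mathbf R$ and $\tau=\tau(t)\ge1$, with $\tau'\in\{0,1\}$, put
$$R=\sqrt{(x-x_0)^2+\tau^2},\qquad\chi=e^{-\varepsilon(R-\tau)},\qquad\omega=1-\tau/R .$$
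Then
$$\chi_t=\varepsilon\tau'\omega\chi,\qquad|\chi_x|+|\chi_{xx}|\le C\varepsilon(\sqrt\omega+\tau^{-1})\chi .$$
We define
$$S=\int\chi G,\qquad D=\int\chi\rho w^2,\qquad Y=\int\chi y^2,\qquad Y_\omega=\int\chi\omega y^2 .$$
By Eqs.(2.2) and (7.1),
$$cY-CD\le S\le C(Y+D).\tag{7.2}$$

Next, $S'=D+\int\chi_tG-\int\chi_xF$. Since $\kappa_x=X\kappa+\kappa_pw$, an integration by parts gives
$$-\int\chi_xF=\int\bigl(\chi_x\alpha-\chi_{xx}\kappa-\chi_xX\kappa\bigr)w-\int\chi_x\kappa_pw^2 .$$
The absolute value of this is at most $(\frac14+C\varepsilon)D+C\varepsilon^2(Y_\omega+\tau^{-2}Y)$. Furthermore, $\int\chi_tG\ge\varepsilon\tau'(cY_\omega-CD)$. For small $\varepsilon$ we obtain
$$S'\ge\tfrac12D+(c\varepsilon\tau'-C\varepsilon^2)Y_\omega-C\varepsilon^2\tau^{-2}Y .\tag{7.3}$$
We fix $\varepsilon$ small enough for the next proof. From then on, constants may depend on it.

**Lemma 7.2.** *There are $C_0,\gamma>0$ such that each $y$ satisfies one of the following:*

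(a) *$\sup_xy(x,t)\le C_0e^{-\gamma t}$ for all $t\ge0$.*

(b) *There are $x_0$ and $t_1$ such that, with $\tau=1+t-t_1$, one has $S>0$ for all $t\ge t_1$, and*
$$\limsup_{T\to\infty}\frac1{\log T}\int_{t_1}^T\Lambda\,dt\le C_0,\qquad\text{where }\ \Lambda=\min\Bigl(1,\frac{D+Y_\omega}Y\Bigr).\tag{7.4}$$

**Proof.** First take $\tau\equiv1$, and suppose that $S\le0$ for all $x_0$ and $t$. Since $Y_\omega\le Y$, Lemma 5.5 applies and gives $\int_t^\infty Y\le Ce^{-\gamma t}$. As $y$ is Lipschitz in $(x,t)$, this integral is at least $c\,y(x_0,t)^4$. This proves (a).

Otherwise, $S(t_1)>0$ for some $x_0$ and $t_1$. From then on, let $\tau=1+t-t_1$. Eqs.(7.2) and (7.3) give
$$S'\ge c(D+Y_\omega)-C\tau^{-2}S .$$
So $S$ remains positive, and Eq.(7.2) yields $(\log S)'\ge c\Lambda-C\tau^{-2}$. Since $S\le C\int\chi\le C\sqrt\tau$, integration proves Eq.(7.4). ∎

**Uniform convergence of $H$.** Suppose that $\limsup_t\sup_xH>m$. Choose $h_0\in(m,h^*)$ below this upper limit, and put $h_j=m+2^{-j}(h_0-m)$. None of the functions
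$$y^+=(H-h_0)_+,\qquad y_j=(h_j-H)_+\quad(j\ge1)$$
tends to zero uniformly. Each therefore satisfies (b), with its own $x_0$ and $t_1$.

Let $J(t)=[-M\sqrt t,M\sqrt t]$, with $M^2=12C_0$. For any one of these weights and all large $t$,
$$\chi\ge e^{-\varepsilon M^2}\ \text{ on }J(t),\qquad\omega\ge\frac{M^2}{3t}\ \text{ outside }J(t).$$
If $y$ vanishes on $J(t)$, then $\Lambda\ge M^2/(3t)$. By Eq.(7.4), such times have upper logarithmic density at most $1/4$.

Fix a large integer $n$, and apply this to $y^+$ and $y_{n+1}$. On a set $\mathcal T$ of times of lower logarithmic density at least $1/2$, the interval $J(t)$ contains both a point with $H>h_0$ and a point with $H<h_{n+1}$.

Let $t\in\mathcal T$ be large. For each $j=1,\dots,n$, there is an open subinterval of $J(t)$ on which $h_{j+1}<H<h_j$, and at whose ends $H$ takes these two values. Call its length $\ell_j$. These subintervals are disjoint, so $\ell_j\le4M\sqrt t/n$ for at least half of the indices. Since $|H_x|\le C|w|$, the quantities associated with $y_j$ satisfy
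$$D_j\ge c\,\frac{(h_j-h_{j+1})^2}{\ell_j},\qquad Y_j\le C(h_j-m)^2\sqrt t .$$
The second bound uses $y_j\le2(h_j-m)$, which holds for large $t$ by the definition of $m$. As $h_j-m=2(h_j-h_{j+1})$, we conclude that
$$\sum_{j=1}^n\Lambda_j\ge\frac{cn^2}t\qquad\text{for large }t\in\mathcal T,$$
with $c$ independent of $n$. Now Eq.(7.4) gives $cn^2/2\le C_0n$, which is false for large $n$. Hence $H\to m$ uniformly.

**The exponential rate.** The functions $(h-H)_+$ with $h<m$, and $(H-h)_+$ with $h>m$, vanish identically at late times. They cannot satisfy (b), so they satisfy (a). Letting $h\to m$, we get
$$|H-m|\le C_0e^{-\gamma t}.$$

For large $t$, take $y=(h-H)_+$ with $h=m+2C_0e^{-\gamma t}$, and $\tau\equiv1$. During $[t,t+1]$ we have $0<y\le3C_0e^{-\gamma t}$ everywhere, so $\rho=1$ and $|S|+Y\le Ce^{-\gamma t}$. By Eq.(7.3),
$$\int_t^{t+1}\!\!\int\chi w^2\le Ce^{-\gamma t},$$
uniformly in $x_0$. Since $w$ is Lipschitz, $\|w(\cdot,t)\|_\infty\le Ce^{-\gamma t/4}$. Thus $u$ converges uniformly and exponentially fast. Its limit is stationary and has $H=m$. ∎

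## 8. Proof of Proposition 2.6

Here $H\to1/4$ uniformly, by Lemma 5.2. Any limit of space-time translates of $u$, with times tending to infinity, therefore has $H\equiv1/4$ and $pw=H_x=0$. For such a limit, $p=0$ only where $|u|=1$, and $w=0$ at such points too. Hence $\|w(\cdot,t)\|_\infty\to0$.

We call $\{|u|\le0.9\}$ the *core*. After a shift of time, $|w|\le\frac12f(0.9)$ everywhere and $|p|\ge c$ on the core. Each component of the core then has bounded length and contains exactly one zero. The zeros move along smooth curves, with speeds tending to $0$.

If there is no zero, comparison with a spatially constant solution gives exponential convergence to $\pm1$. If there is one zero, we use a theorem of Fife and McLeod ([FM], Theorem 3.1). It states that data in $[-1,1]$ with $\limsup_{x\to-\infty}u<0<\liminf_{x\to+\infty}u$ converge uniformly and exponentially fast to a kink. The opposite orientation follows by symmetry.

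It remains to exclude two or more zeros. Suppose that there are at least two. We number the intervals between them consecutively by $j$, including the unbounded ones if any. We arrange that the interval $j=0$ is bounded. Its length satisfies
$$\ell(t)=o(t).\tag{8.1}$$
We shall contradict this with the density $G$ at levels $h\uparrow1/4$, which requires bounds uniform in $h$.

**The shape of the solution.** Outside the core we have $Q\le|f|$ and $f'\le-1$. Where $u>0$,
$$(\partial_t-\partial_x^2-f'(u))f(u)=-f''(u)p^2\ge0 .$$
The function $w$ solves the linearized equation. So the maximum principle on $\{\pm u>0.9\}$ and Lemma 5.2 give, for some $C_2\ge1$,
$$|w|\le\tfrac12|f(u)|+C_2e^{-t},\qquad|p|\le Q(u)+C_2e^{-t}\qquad\text{for }|u|\ge0.9 .\tag{8.2}$$
Take $h$ with $A_h>0.9$, and define $t_h$ by $C_2e^{-t_h}=Q(A_h)/4$. For $t\ge t_h$ and $0.9\le|u|\le A_h$, we get
$$|w|\le\tfrac34|f|,\qquad{\rm sgn}(u)\,p_x\le-\tfrac14|f|\le-\tfrac18|p| .\tag{8.3}$$

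An *arm* is a maximal interval, starting at a zero, on which $|u|<A_h$ and $p\ne0$. By Eq.(8.3), arms have finite length, and their closures cover $\{|u|<A_h\}$. Let $A_j$ be the smaller of $A_h$ and the supremum of $|u|$ on the $j$-th interval. The arms in that interval end where $|u|=A_j$. If $A_j<A_h$, its two arms meet at a nondegenerate extremum of $u$.

Put
$$y=(h-H)_+,\qquad\rho=\mathbf 1_{\{y>0\}},\qquad r=(p_h(u)-|p|)_+,\qquad\Phi(A)=\int_A^{A_h}p_h\,du .$$

**Lemma 8.1.** *Let $t\ge t_h$, and let $I$ be an arm which ends where $|u|=A$. Put $y_*=h-V(A)$ and $D_I=\int_I\rho w^2$. Then*
$$\Phi(A)-\tfrac12\int_Ir^2\ge cy_*^2-CD_I,\qquad\int_{I\cap{\rm core}}r^2\le C(y_*^2+D_I).$$

**Proof.** By symmetry, we may assume that $u$ increases on $I$ from $0$ to $A=u(x_*)$. Note that $y(x_*)=y_*$. Write $s=x_*-x$. From Eq.(8.3), the bound $f\ge Q(A)$ on $[0.9,A]$, and the bounds on the core, we obtain
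$$p(x')\le Ce^{-(x'-x)/8}p(x)\quad(x\le x'\le x_*),\qquad p(x)\ge c\,Q(A)\min(s,1)\,e^{s/8}.$$
Since $|y_x|=\rho p|w|$, it follows that
$$|y-y_*|\le Cp\,\mu,\qquad\text{where }\ \mu(x)=\int_x^{x_*}e^{-(x'-x)/8}\rho|w|\,dx' .$$
We have $\mu\le C\min(\sqrt s,1)D_I^{1/2}$. This and Young's convolution inequality give
$$\int_I\frac\mu p\le\frac{CD_I^{1/2}}{Q(A)},\qquad\int_I\mu^2\le CD_I .\tag{8.4}$$
On the core, $r\le2y/p\le C(y_*+\mu)$. This proves the second claim.

For the first claim we take $u$ as the variable. Then
$$\tfrac12\int_Ir^2dx=\int_0^Ag(u,y)\,du,\qquad g(u,y)=\frac{\bigl(p_h-\sqrt{p_h^2-2y}\,\bigr)^2}{2\sqrt{p_h^2-2y}} .$$
The function $g$ is increasing and convex in $y$, with $g_y=y\,(p_h^2-2y)^{-3/2}$. Where $y>0$ we have $p_h^2-2y=p^2$. Therefore, by Eq.(8.4),
$$\int_0^A\bigl(g(u,y)-g(u,y_*)\bigr)du\le\int_I\frac{(y-y_*)_+\,y}{p^2}\,dx\le CD_I+\frac{Cy_*D_I^{1/2}}{Q(A)} .\tag{8.5}$$

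Let $h_*=V(A)$, so that $\frac14-h_*=\frac12Q(A)^2$. We have $g(u,y_*)=y_*/p_{h_*}-p_h+p_{h_*}$. Using $a'=P$ and Lemma 5.1, we get
$$\Phi(A)-\int_0^Ag(u,y_*)\,du=\frac12\int_{h_*}^h\bigl(P(h')-P(h_*)\bigr)dh'\ge\frac{c\,y_*^2}{Q(A)^2}.$$
Subtract Eq.(8.5), absorb its last term, and use $Q\le1$. ∎

**The weighted functional.** Let $\chi$ equal $\chi_j=e^{-\varepsilon|j|}$ on the part of the $j$-th interval where $|u|\ge1/2$. Around each zero, let $\chi$ be a smooth function of $u$ which interpolates between the two adjacent values, with $|\partial_u\chi|\le C\varepsilon\chi$. Define
$$S=2\sum_j\chi_j\Phi(A_j)-\tfrac12\int\chi r^2,\qquad D=\int\chi\rho w^2,\qquad Y=\sum_j\chi_j\bigl(h-V(A_j)\bigr)^2 .$$
We have $\chi=\chi_j(1+O(\varepsilon))$ on the $j$-th interval, with $\chi=\chi_j$ outside the core. So Lemma 8.1 gives, for small $\varepsilon$,
$$S\ge cY-CD .\tag{8.6}$$

To differentiate $S$, we apply Lemma 2.3 on $\{y>0,\ p\ne0\}$, with $K=-y$ and $\vartheta=-{\rm sgn}(p)\,r\,du$. This gives
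$$G=-\tfrac12r^2,\qquad F={\rm sgn}(p)\,r\,w .$$
The function $r^2$ is Lipschitz in $(u,p)$, because $r\le p_h$ and $p_hp_h'=-f$. Hence $S$ is locally Lipschitz. At fixed time, $F$ is continuous on each arm, and $F_x=G_t-\rho w^2$ is bounded where $r>0$. So we may integrate by parts arm by arm.

The boundary terms cancel at the zeros and vanish where $|u|=A_h$. At an extremum with $A_j<A_h$, the two arms together contribute $2\chi_jp_h(A_j)\dot A_j$. This cancels the derivative of $2\chi_j\Phi(A_j)$. We are left with
$$S'=D+\int(\chi_tG-\chi_xF)\ge D-C\varepsilon\int_{\rm core}\chi\,r|w|\ge\tfrac12D-C\varepsilon Y,\tag{8.7}$$
where the last step uses Lemma 8.1 again. We fix $\varepsilon$, independently of $h$, so that Lemma 5.5 applies to Eqs.(8.6) and (8.7).

**Conclusion.** At late times $H>h$ everywhere, and then $S=0$. By Lemma 5.5, $S\le0$ for all $t\ge t_h$. Moreover, $|S(t_h)|\le CD(t_h)\le C$. Indeed, by Eq.(8.3), the integral of $|f|$, and hence that of $w^2$, is bounded on each arm independently of $h$. Therefore
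$$\int_t^\infty Y\le Ce^{-\gamma(t-t_h)} .$$

Given a large $t$, choose $h$ so that $Q(A_h)=e^{-t/2}$. Then $t_h\le t/2+C$, and at some time $t'\in[t,t+1]$,
$$\tfrac12Q(A_{j=0})^2-\tfrac12Q(A_h)^2=h-V(A_{j=0})\le Ce^{-\gamma t/4}.$$
At time $t'$, let $x_*$ be a point where $|u|$ is maximal in the interval $j=0$, and put $v=1-|u|$. Then $v_x(x_*)=0$ and $v(x_*)\le Ce^{-\gamma't}$, for some $\gamma'\in(0,1)$. By Eq.(8.2), $|v_{xx}|\le C(v+e^{-t})$ as long as $v\le0.1$. On this range, Gronwall's lemma gives
$$v(x)\le Ce^{-\gamma't+C|x-x_*|}.$$
But $v$ reaches $0.1$ inside the interval. Hence $\ell(t')\ge ct$, which contradicts Eq.(8.1). ∎
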